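\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,wasysym,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conv}[theorem]{Convention}

\newcommand\NN{{\mathbb N}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\kk{\Bbbk}
\newcommand\mm{{\mathfrak m}}
\newcommand\ol[1]{\overline{#1}}
\newcommand\endrk{\hfill$\hexagon$}

\begin{document}

\title{Monomial witnesses and dehomogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05E40, 13A02. Secondary: 13F65.}

\begin{abstract}
The components in Kahle and Miller's mesoprimary decomposition of a
binomial ideal are constructed from monomials called essential
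witnesses. A theorem of Matusevich and O'Neill states that, for a
graded ideal, witnesses and essential witnesses can be found after
setting to $1$ a suitable set of variables with linearly independent
degrees. We give a short proof, based on the grading that survives this
substitution. The argument is not inductive and does not use that the
ideal is binomial. It also shows that the assertion about essential
witnesses depends on a convention. It is true if the monomials of a
polynomial are read modulo the ideal, as in Kahle and Miller's
definition. If they are read in the polynomial ring, one implication is
false; for that reading we give a counterexample and prove a corrected
equivalence.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

An ideal in a polynomial ring is \emph{binomial} if it has generators
with one or two terms each. Eisenbud and Sturmfels~\cite{ES} proved that,
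over an algebraically closed field, such an ideal is an intersection of
primary binomial ideals. Dickenstein, Matusevich and Miller~\cite{dmm}
described these components by lattice points in characteristic zero.
Over any field, Kahle and Miller~\cite{km} constructed
\emph{mesoprimary decompositions}, whose components are built from
certain monomials, the \emph{essential witnesses} of the ideal.

A grading can shorten these computations. For toral primary components,
\cite[Theorem~4.13]{dmm} reduces the combinatorics to fewer variables by
specializing the others (see also the correction in
\cite[Remark~5.3]{MO}). Matusevich and O'Neill gave a counterpart for
witnesses in \cite[Theorem~5.10]{MO}: if $I$ is graded by $\ZZ^d$, and
$\ol I$ results from setting to $1$ a set of $d$ variables with
independent degrees, then the (essential) witnesses of $I$ for the
remaining variables are the weak (essential) witnesses of $\ol I$. Their
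proof, the only one we know, has two preparatory steps. The first writes
an element of $\ol I$ as a sum of binomials and lifts it to $I$,
adjusting the summands repeatedly wherever their supports overlap
\cite[Proposition~5.7]{MO}. The second is an induction on the number of
terms of a polynomial \cite[Proposition~5.8]{MO}.

The purpose of this note is to prove the theorem without either step.
The ideal $\ol I$ is still graded, by a quotient of $\ZZ^d$, and its
graded pieces are copies of those of a localization of $I$. Each
condition defining a witness can then be checked in a single graded
piece. This kind of dehomogenization is classical for $\ZZ$-gradings
\cite[Section~1.5]{BH}, and the same quotient gradings appear in Cox's
description of the affine charts of simplicial toric
varieties~\cite{Cox}. We claim no novelty for the device, only for its
use here. The idea of specializing variables comes from~\cite{dmm}, and
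independence of the degrees is already used in~\cite{MO} to match
monomials of equal degree.

The definitions are collected in Section~\ref{s:witnesses}, and the
complete proof, which quotes no earlier result, is in
Section~\ref{s:proof}. One point needs care. A witness is essential when
it occurs in a certain polynomial. In~\cite{km} that polynomial is an
element of a quotient ring, while the wording of~\cite{MO} places it in
the polynomial ring. Theorem~\ref{t:main} proves the full equivalence
under the first reading. Under the second, one implication of the
statement about essential witnesses is false, and Theorem~\ref{t:main}
supplies the condition that repairs it. The counterexample, discussed in
Section~\ref{s:reduced}, rests on the following computation.

\begin{example}\label{e:main}
Give $t$ degree $2$ and $x,y,z$ degree $1$, and let
\[
I=\langle x^2,\ xy-y^2,\ z-x\rangle\subset\kk[t,x,y,z].
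\]
Setting $t=1$ gives an ideal $\ol I\subset\kk[x,y,z]$ with the same
generators. The ring $B=\kk[x,y,z]/\ol I$ has basis $1,x,y,xy$, and
$\kk[t,x,y,z]/I=B[t]$. The polynomial $g=x-z+xy$ has $x$ among its
monomials, is nonzero in $B$, and is annihilated in $B$ by $x,y,z$.

Nothing similar exists for $I$ among homogeneous polynomials. Indeed, if
$p$ is homogeneous and has $t^vx$ among its monomials, then its degree is
$2v+1$, so $p=t^v(c_1x+c_2y)$ in $B[t]$ for some $c_1,c_2\in\kk$. In that
ring, $xp=c_2t^vxy$ and $yp=(c_1+c_2)t^vxy$. Thus $xp,yp\in I$ forces
$p\in I$.
\endrk
\end{example}

\section{Witnesses of graded ideals}\label{s:witnesses}

This section fixes notation and recalls the two kinds of witness
compared in~\cite{MO}.

\subsection*{Conventions}

Let $\kk$ be any field and $\kk[\NN^n]=\kk[x_1,\dots,x_n]$. Fix
$\sigma\subset\{1,\dots,n\}$, with complement $\sigma^c$. We regard
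$\NN^\sigma$, $\NN^{\sigma^c}$ and $\ZZ^\sigma$ as subsets of $\ZZ^n$, and
write $\mm_{\sigma^c}$ for the ideal generated by the $x_i$ with
$i\in\sigma^c$, in whichever ring is under discussion. A $d\times n$
integer matrix $A$ defines the \emph{$A$-grading}, in which $x^u$ has
degree $Au$. For an ideal $I\subset\kk[\NN^n]$, put
$I_\sigma=\big(I:(\prod_{i\in\sigma}x_i)^\infty\big)$.

\subsection*{Witnesses, weak witnesses, certificates}

\begin{definition}[{\cite[Definition~3.7]{MO}}]\label{d:witness}
Let $I\subset\kk[\NN^n]$ be an $A$-homogeneous ideal, and let
$w\in\NN^{\sigma^c}$ satisfy $x^w\notin I_\sigma$.
\begin{enumerate}[(a)]
\item We call $x^w$ a \emph{monomial $I$-witness} for $\mm_{\sigma^c}$ if,
for some $m\in\NN^\sigma$, there are binomials
\[
b_i=x^{m+w}-\lambda_ix^{q_i}
\qquad(i\in\sigma^c,\ \lambda_i\in\kk^*,\ q_i\in\NN^n)
\]
with $b_i\notin I_\sigma$ and $x_ib_i\in I_\sigma$.
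\item An \emph{$I$-certificate} for $x^w$ is an $A$-homogeneous polynomial
$p\notin I_\sigma$ with $\mm_{\sigma^c}\,p\subset I_\sigma$ that has
$x^{v+w}$ among its monomials for some $v\in\NN^\sigma$. A witness with a
certificate is \emph{essential}.
\end{enumerate}
\end{definition}

Weak witnesses are defined in the same way, with no reference to a
grading. The theorem involves them only for ideals in
$\kk[\NN^{\sigma^c}]$, where there are no variables to saturate.

\begin{definition}[{\cite[Definition~5.9]{MO}}]\label{d:weak}
Let $K\subset\kk[\NN^{\sigma^c}]$ be an ideal, and let
$w\in\NN^{\sigma^c}$ satisfy $x^w\notin K$.
\begin{enumerate}[(a)]
\item We call $x^w$ a \emph{weak monomial $K$-witness} for
$\mm_{\sigma^c}$ if there are binomials
\[
b_i=x^w-\lambda_ix^{q_i}
\qquad(i\in\sigma^c,\ \lambda_i\in\kk^*,\ q_i\in\NN^{\sigma^c})
\]
with $b_i\notin K$ and $x_ib_i\in K$.
\item A \emph{weak $K$-certificate} for $x^w$ is a polynomial $g\notin K$
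with $\mm_{\sigma^c}\,g\subset K$ that has $x^w$ among its monomials. A
weak witness with a weak certificate is \emph{essential}.
\end{enumerate}
\end{definition}

The word ``certificate'' is ours, as is the next term.

\begin{definition}\label{d:reduced}
An $I$-certificate (respectively, weak $K$-certificate) is
\emph{reduced} if its monomials are linearly independent modulo
$I_\sigma$ (respectively, $K$).
\end{definition}

\begin{remark}\label{r:reduced}
In \cite[Definition~12.1]{km}, restated in \cite[Definition~2.8]{kmo},
the certifying polynomial belongs to the localized quotient ring, and
the witness must be one of its nonzero monomials there. Modulo a
binomial ideal, the nonzero monomials, taken up to scalars, form a basis
\cite[Proposition~2.4]{dmm}. So a monomial occurs in a residue class
exactly when it occurs in a representative whose monomials are
independent modulo the ideal. Requiring certificates to be reduced is
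therefore the same as reading their monomials in the quotient.
\endrk
\end{remark}

\section{Computing witnesses in fewer variables}\label{s:proof}

\begin{conv}\label{conv}
In this section, $I\subset\kk[\NN^n]$ is an $A$-homogeneous ideal, and
the columns of $A$ indexed by $\sigma$ are linearly independent. Set
\[
S=\kk[\NN^n][x_i^{-1}\mid i\in\sigma],\qquad J=IS,\qquad
R=\kk[\NN^{\sigma^c}],\qquad G=\ZZ^d/A\ZZ^\sigma.
\]
A bar denotes the surjection $S\to R$ that sets $x_i=1$ for $i\in\sigma$.
Thus $I_\sigma=J\cap\kk[\NN^n]$ and $\ol I=\ol J$. The ring $S$ carries
the $A$-grading, and we grade $R$ by $G$, giving $x^u$ the degree $[Au]$,
the class of $Au$. All witnesses are for $\mm_{\sigma^c}$.
\end{conv}

These hypotheses are weaker than those of \cite[Convention~5.6]{MO},
where in addition $I$ is binomial, the grading is positive,
$|\sigma|=d<n$, and $I\cap\kk[\NN^\sigma]$ vanishes at $(1,\dots,1)$.

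\begin{proposition}\label{p:pieces}
The ideal $\ol I$ is $G$-homogeneous. For each $\beta\in\ZZ^d$, the bar
map restricts to a linear isomorphism $S_\beta\to R_{[\beta]}$ that is
bijective on monomials and sends $J_\beta$ onto $\ol I_{[\beta]}$.
\end{proposition}

\begin{proof}
A monomial $x^u\in R$ has degree $[\beta]$ exactly when $A(u+a)=\beta$
for some $a\in\ZZ^\sigma$, and this $a$ is unique by independence. This
gives the bijection on monomials, and hence the isomorphism. Since
$\ol I=\sum_\gamma\ol{J_\gamma}$ and
$\ol{J_\gamma}\subset R_{[\gamma]}$, the ideal $\ol I$ is homogeneous and
$\ol I_{[\beta]}=\sum_{a\in\ZZ^\sigma}\ol{J_{\beta+Aa}}$. Each summand
equals $\ol{J_\beta}$, because $J_{\beta+Aa}=x^aJ_\beta$ and
$\ol{x^a}=1$.
\end{proof}

In particular, for every $A$-homogeneous $p\in\kk[\NN^n]$,
\begin{equation}\label{eq:member}
p\in I_\sigma\quad\Longleftrightarrow\quad\ol p\in\ol I.
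\end{equation}
Moreover, every $G$-homogeneous element of $R$ equals $\ol p$ for some
such $p$: lift it to a graded piece of $S$ and clear denominators.

We can now prove the main result. Parts (a) and (b) are
\cite[Theorem~5.10]{MO}, with monomials read modulo the ideal as in
Remark~\ref{r:reduced}. Part (c) treats the literal reading.

\begin{theorem}\label{t:main}
In the setting of Convention~\ref{conv}, let $w\in\NN^{\sigma^c}$.
\begin{enumerate}[\upshape(a)]
\item $x^w$ is a monomial $I$-witness if and only if it is a weak
monomial $\ol I$-witness.
\item If certificates of both kinds are required to be reduced, then
$x^w$ is an essential monomial $I$-witness if and only if it is an
essential weak monomial $\ol I$-witness.
\item Without that requirement, $x^w$ is an essential monomial
$I$-witness if and only if it is a weak monomial $\ol I$-witness with a
$G$-homogeneous weak certificate.
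\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{eq:member}, $x^w$ lies in both $I_\sigma$ and $\ol I$, or in
neither. In the first case it is not a witness of either kind, so assume
the second.

(a) We first observe that neither notion of witness changes if we allow
$\lambda_i=0$ and require $b_i$ to be homogeneous. Let $(K,x^u)$ stand
for $(I_\sigma,x^{m+w})$ or $(\ol I,x^w)$, so that $K$ is homogeneous and
$x^u\notin K$. If $x_ix^u\in K$, then $b_i=x^u-x_ix^u$ meets the original
requirements and $b_i=x^u$ meets the new ones. If $x_ix^u\notin K$, the
requirements agree, since $x_ib_i\in K$ forces $\lambda_i\neq0$ and $b_i$
homogeneous.

Now $A$-homogeneous binomials $b_i=x^{m+w}-\lambda_ix^{q_i}$ have
$G$-homogeneous images $\ol{b_i}=x^w-\lambda_i\ol{x^{q_i}}$. Conversely,
any $G$-homogeneous binomials of the latter form arise in this way: lift
them to $S_{Aw}$ and multiply by a common denominator $x^m$. Applying
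\eqref{eq:member} to $b_i$ and $x_ib_i$ proves~(a).

(c) Let $p$ be $A$-homogeneous. By Proposition~\ref{p:pieces}, the
monomials of $p$ map bijectively to those of $\ol p$. Applying
\eqref{eq:member} to $p$ and to $x_ip$ for $i\in\sigma^c$, we see that
$p$ is an $I$-certificate for $x^w$ if and only if $\ol p$ is a weak
$\ol I$-certificate for $x^w$. The polynomials $\ol p$ are exactly the
$G$-homogeneous ones, so (c) follows from~(a).

(b) Applying \eqref{eq:member} to linear combinations of the monomials
of $p$ shows that $p$ is reduced if and only if $\ol p$ is. It remains to
replace a reduced weak certificate $g$ by a $G$-homogeneous one. Take the
homogeneous component $g_0$ of $g$ in which $x^w$ occurs. Its monomials
are independent modulo $\ol I$, so $g_0\notin\ol I$. For $i\in\sigma^c$,
the product $x_ig_0$ is a homogeneous component of $x_ig\in\ol I$, so it
lies in $\ol I$. Hence $g_0$ is a reduced weak certificate.
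\end{proof}

\begin{remark}
Both preparatory results of~\cite{MO} follow as well. Their
Proposition~5.8 is one direction of~\eqref{eq:member}. Their
Proposition~5.7 says that the terms of any $g\in\ol I$ can be multiplied
by monomials of $\kk[\NN^\sigma]$ so as to give an element of $I$. To see
this, lift each homogeneous component of $g$ to $J$ by
Proposition~\ref{p:pieces}, add, and multiply by a high power of
$\prod_{i\in\sigma}x_i$.
\endrk
\end{remark}

\section{Certificates that are not reduced}\label{s:reduced}

Suppose that Definitions~\ref{d:witness} and~\ref{d:weak} are taken
literally, with no reducedness requirement. By
Theorem~\ref{t:main}(c), every essential $I$-witness is an essential weak
$\ol I$-witness, and the converse holds when $G=0$, that is, when the
columns of $A$ indexed by $\sigma$ are a basis of $\ZZ^d$. The converse
can fail as soon as $G$ has two elements.

\begin{example}\label{e:counter}
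In Example~\ref{e:main}, take $A=[\,2\ \ 1\ \ 1\ \ 1\,]$ and let $\sigma$
index $t$, so that $G=\ZZ/2\ZZ$. Since the quotient by $I$ is $B[t]$, we
have $I_\sigma=I$ and $I\cap\kk[t]=0$. All hypotheses of
\cite[Convention~5.6]{MO} hold.

The monomial $x$ is a weak $\ol I$-witness: use the binomial $x-y$ for
the variable $y$, and $x-xy$ for the variables $x$ and $z$. It is
essential, with weak certificate $g=x-z+xy$. However,
Example~\ref{e:main} shows that $x$ has no $I$-certificate, so it is not
an essential $I$-witness.
\endrk
\end{example}

\begin{remark}
The proof of \cite[Theorem~5.10]{MO} ends by lifting a weak certificate
and passing to the homogeneous component that contains the witness. That
component may belong to $I_\sigma$; in Example~\ref{e:counter} it is
$x-z$. The example works only because the literal definition lets one
insert a monomial into a certificate by adding an element of the ideal.
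Reading monomials in the quotient, as Kahle and Miller do, rules this
out, and Theorem~\ref{t:main}(b) then gives the equivalence with no
condition on $G$.
\endrk
\end{remark}

\begin{thebibliography}{KMO}

\bibitem[BH]{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge Studies
in Advanced Mathematics 39, Cambridge University Press, 1993.

\bibitem[Cox]{Cox}
D.~A. Cox, \emph{The homogeneous coordinate ring of a toric variety},
J. Algebraic Geom. \textbf{4} (1995), 17--50.

\bibitem[DMM]{dmm}
A.~Dickenstein, L.~F. Matusevich and E.~Miller, \emph{Combinatorics of
binomial primary decomposition}, Math. Z. \textbf{264} (2010), 745--763.

\bibitem[ES]{ES}
D.~Eisenbud and B.~Sturmfels, \emph{Binomial ideals}, Duke Math. J.
\textbf{84} (1996), 1--45.

\bibitem[KM]{km}
T.~Kahle and E.~Miller, \emph{Decompositions of commutative monoid
congruences and binomial ideals}, Algebra Number Theory \textbf{8}
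(2014), 1297--1364.

\bibitem[KMO]{kmo}
T.~Kahle, E.~Miller and C.~O'Neill, \emph{Irreducible decomposition of
binomial ideals}, Compos. Math. \textbf{152} (2016), 1319--1332.

\bibitem[MO]{MO}
L.~F. Matusevich and C.~O'Neill, \emph{Some algebraic aspects of
mesoprimary decomposition}, arXiv:1706.07496. Statements and numbering
are cited from the arXiv version.

\end{thebibliography}

\end{document}
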